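\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[unicode]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Small non radiative solutions form a manifold]{A short proof that small non radiative solutions of the energy critical wave equation form a manifold}
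\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A global solution of the energy critical wave equation is non radiative if its energy in the region $|x|\ge |t|+R$ tends to $0$ in both time directions. C\^ote and Laurent proved that, in dimensions $3$ and $5$, the small data of such solutions form a $\mathscr C^1$ manifold, tangent at $0$ to the data of non radiative free waves.

We give a short proof of their theorem. We write down the map which flattens the manifold and apply the inverse function theorem. Beyond the small data theory, the only input is the orthogonality of two subspaces of the energy space. We derive it from the Plancherel formula and finite speed of propagation, with no asymptotic analysis of free waves.
\end{abstract}

\maketitle

\section{Introduction}

Let $d=3$ or $5$, and $q=\frac{d+2}{d-2}$. This note concerns real valued solutions of
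\begin{equation}\label{eq:nlw}
\partial_t^2u-\Delta u=f(u),\qquad f(u)=\pm|u|^{q-1}u,\qquad x\in\R^d.
\end{equation}
(For $d=3$ this is $f(u)=\pm u^5$.) We write $\vec u=(u,\partial_tu)$. Data are taken in the Hilbert space $\cH=\dot H^1(\R^d)\times L^2(\R^d)$, with norm
\[
\|a\|^2=\|\nabla a_0\|_{L^2}^2+\|a_1\|_{L^2}^2,\qquad a=(a_0,a_1),
\]
and we also use the spaces
\[
W=L^q(\R,L^{2q}(\R^d)),\qquad N=L^1(\R,L^2(\R^d)).
\]
The free wave group, which is unitary on $\cH$, is denoted by $S_L(t)$, and the flow of \eqref{eq:nlw} by $\cS(t)$. As usual, $\cS(t)a$ is the unique maximal solution of the Duhamel equation which is continuous in $\cH$ and belongs to $L^q_tL^{2q}_x$ locally in time; see \cite{GV95,LS95}.

\bigskip

Fix $R>0$. A global solution $v$, linear or not, is \emph{non radiative} if
\begin{equation}\label{eq:nr}
\|\nabla_{t,x}v(t)\|_{L^2(|x|\ge|t|+R)}\to0
\end{equation}
both as $t\to+\infty$ and as $t\to-\infty$. Let $P_L(R)\subset\cH$ be the space of data of non radiative free waves, and $\cP(R)\subset\cH$ the set of data of global non radiative solutions of \eqref{eq:nlw}.

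These solutions are the ones that the channels of energy of Duyckaerts, Kenig and Merle cannot detect, whence their role in soliton resolution \cite{DKM23}. The space $P_L(R)$ was computed for radial data in \cite{KLLS15}, and without symmetry in \cite{CL24,LSWW22}. Radial nonlinear solutions were studied in \cite{DKM21,CDKM22}. In the non radial case, C\^ote and Laurent obtained the following description of $\cP(R)$, which is the main theorem of \cite{CL}.

\begin{thm}[{\cite[Theorem 1.2]{CL}}]\label{thm:main}
Let $d\in\{3,5\}$ and $R>0$, and let $\pi_R$ be the orthogonal projection of $\cH$ onto $P_L(R)$. There are $\e>0$ and a $\mathscr C^1$ diffeomorphism $\Phi$ from $B_\cH(0,\e)$ onto an open set $V\subset B_\cH(0,2\e)$, with $D\Phi(0)=\Id$, such that for all $b\in B_\cH(0,\e)$,
\begin{gather}
\|b-\Phi(b)\|\le\|b\|^q,\label{eq:est}\\
\pi_R\Phi(b)=\pi_Rb,\label{eq:proj}
\end{gather}
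and such that
\begin{equation}\label{eq:image}
\Phi\big(P_L(R)\cap B_\cH(0,\e)\big)=\cP(R)\cap V.
\end{equation}
Hence $\cP(R)\cap V$ is a submanifold of $\cH$ whose tangent space at $0$ is $P_L(R)$. The restriction of $\pi_R$ to $\cP(R)\cap V$ is a chart onto $P_L(R)\cap B_\cH(0,\e)$, and its inverse is $\Phi$.
\end{thm}

The proof in \cite{CL} rests on two results of \cite{CL24}: the large time expansion of free waves in terms of the Radon transform, and the description of the range of that transform. From these it builds right inverses on half lines, then an operator which assigns a non radiative solution to every source term, and finally $\Phi$, by a fixed point argument.

Our purpose is to show that these steps can be dispensed with. It is simpler to construct $\Phi^{-1}$, which has a closed formula. Let $Z_\pm$ be the space of data of free waves satisfying \eqref{eq:nr} as $t\to\pm\infty$, and let $Q_\pm$ be the orthogonal projection onto $Z_\pm^\perp$. If $a_\pm$ are the scattering states of the nonlinear solution with data $a$, then
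\[
\Phi^{-1}(a)=\pi_Ra+Q_+a_++Q_-a_-.
\]
The exterior energy is never computed. All we need to know about $Z_\pm$ is that $Z_+^\perp$ and $Z_-^\perp$ are orthogonal (Lemma~\ref{lem:orth}).

\bigskip

This orthogonality is not a new fact. It is a version of the orthogonality of the outgoing and incoming subspaces of Lax and Phillips \cite[Chapter IV]{LP89}. It also follows from the relation between the two radiation fields of Friedlander \cite{F80} in odd dimension, see \cite{CL24,LSWW22}, and it is close to the exterior energy bound of \cite{DKM12}. We prove it directly, by testing against waves emitted from the time axis. The isometry $U$ used for this is the Lax--Phillips translation representation (see also \cite{BM12}), and the argument with moments on the sphere is adapted from their treatment of outgoing data.

Section~\ref{sec:proofs} contains the proof. Like the argument of \cite{CL}, it first gives \eqref{eq:est} with a constant $C$ on the right-hand side. The theorem is stated in \cite{CL} with $C=1$, a value which is not justified there. We obtain it in Appendix~\ref{app} from a numerical bound on a Strichartz constant; the appendix serves no other purpose. The second theorem of \cite{CL}, on prescribed radiation fields, is independent of Theorem~\ref{thm:main} and is not discussed here.

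\section{Proofs}\label{sec:proofs}

Since $S_L(t)$ is unitary, $Z_+$ and $Z_-$ are closed subspaces of $\cH$. By definition, $P_L(R)=Z_+\cap Z_-$. We begin with the linear statement. The Fourier transform is $\hat v(\xi)=\int e^{-ix\cdot\xi}v(x)\,dx$.

\begin{lem}\label{lem:orth}
The spaces $Z_+^\perp$ and $Z_-^\perp$ are orthogonal. Consequently $\pi_R$, $Q_+$ and $Q_-$ have mutually orthogonal ranges, and $\pi_R+Q_++Q_-=\Id$.
\end{lem}

\begin{proof}
As $d$ is odd, $m=\frac{d-1}{2}$ is an integer. For $a\in\cH$, define a real function $Ua$ of $(s,\omega)\in\R\times\Sph$ by
\begin{equation}\label{eq:U}
\cF_{s\to\nu}(Ua)(\nu,\omega)=c_0(i\nu)^m\big(\hat a_1(\nu\omega)-i\nu\,\hat a_0(\nu\omega)\big),\qquad c_0=\big(2(2\pi)^{d-1}\big)^{-1/2}.
\end{equation}
Pairing $(\nu,\omega)$ with $(-\nu,-\omega)$, we see from the parallelogram law and the Plancherel formula that $U$ is an isometry of $\cH$ into $L^2(\R\times\Sph)$. Applying $S_L(\tau)$ to $a$ multiplies \eqref{eq:U} by $e^{-i\nu\tau}$.

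For a real function $G\in\mathscr C_c^\infty((-\infty,0))$ and a multi-index $\alpha$, let
\[
b=\int G(\tau)\,S_L(\tau)(0,\partial^\alpha\delta_0)\,d\tau .
\]
Its Fourier transform is bounded and rapidly decreasing, so $b\in\cH$. By finite speed of propagation, $S_L(t+\tau)(0,\partial^\alpha\delta_0)$ is supported in $|x|\le|t+\tau|$. Hence $S_L(t)b$ is supported in $|x|\le t$ for large $t$, and $b\in Z_+$. Moreover $\cF_{s\to\nu}(Ub)=c_0(i\nu)^m(i\nu\omega)^\alpha\hat G(\nu)$, that is,
\[
Ub(s,\omega)=c_0\,\omega^\alpha\,G^{(m+|\alpha|)}(s).
\]

Now let $a\in Z_+^\perp$. Then $Ua$ is orthogonal to all these functions. In other words, the derivative of order $m+|\alpha|$ of the moment
\[
s\mapsto\int_{\Sph}\omega^\alpha\,Ua(s,\omega)\,d\omega
\]
vanishes on $(-\infty,0)$ in the sense of distributions. On this half line the moment is thus a square integrable polynomial, so it is zero. Since polynomials are dense in $L^2(\Sph)$, we get $Ua=0$ for $s<0$. The same argument applies to $Z_-$, with $G$ supported in $(0,+\infty)$. Therefore
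\begin{equation}\label{eq:supp}
a\in Z_\pm^\perp\quad\Longrightarrow\quad \supp Ua\subset\{\pm s\ge0\}.
\end{equation}
As $U$ is an isometry, $Z_+^\perp$ and $Z_-^\perp$ are orthogonal. The orthogonal complement of their sum is $Z_+\cap Z_-=P_L(R)$, which gives the last assertion.
\end{proof}

Next we recall the small data theory. Let $La$ be the first component of $t\mapsto S_L(t)a$. We use the Strichartz estimate
\begin{equation}\label{eq:str}
\|La\|_W\le\kappa\|a\|,
\end{equation}
where $\kappa$ is the best constant; see \cite{GV95,LS95}, or Appendix~\ref{app} for a proof.

\begin{lem}\label{lem:small}
For $a$ near $0$ in $\cH$, the solution $u_a$ of \eqref{eq:nlw} with data $a$ is global, and $\|u_a\|_W\le(\kappa+o(1))\|a\|$ as $a\to0$. The maps
\[
J_\pm(a)=\int_0^{\pm\infty}S_L(-t)\big(0,f(u_a(t))\big)\,dt
\]
are $\mathscr C^1$ near $0$ with values in $\cH$, and $a_\pm=a+J_\pm(a)$ satisfies
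\begin{equation}\label{eq:scat}
\|\cS(t)a-S_L(t)a_\pm\|\to0\quad\text{as }t\to\pm\infty.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:str} and Minkowski's inequality, the Duhamel operator
\[
\mathcal Dh(t)=\int_0^t\frac{\sin((t-\tau)|D|)}{|D|}h(\tau)\,d\tau
\]
is bounded from $N$ to $W$. We have $\|f(u)\|_N=\|u\|_W^q$. Since $q\ge2$, we also have $|f'(x)-f'(y)|\le C|x-y|(|x|+|y|)^{q-2}$, so $f:W\to N$ is $\mathscr C^1$ by H\"older's inequality. Hence $u\mapsto u-\mathcal Df(u)$ is a $\mathscr C^1$ map of $W$ whose differential at $0$ is the identity. Applying its local inverse to $La$, we obtain a solution $u_a\in W$ of $u=La+\mathcal Df(u)$, which is $\mathscr C^1$ in $a$ and equals $La+o(\|a\|)$. Then $a\mapsto f(u_a)\in N$ is $\mathscr C^1$, and
\[
\vec u_a(t)=S_L(t)\Big(a+\int_0^tS_L(-\tau)\big(0,f(u_a(\tau))\big)\,d\tau\Big).
\]
All the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
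For $a$ near $0$, set
\begin{equation}\label{eq:Psi}
\Psi(a)=a+Q_+J_+(a)+Q_-J_-(a).
\end{equation}
By Lemma~\ref{lem:orth},
\begin{equation}\label{eq:comp}
\pi_R\Psi(a)=\pi_Ra,\qquad Q_\pm\Psi(a)=Q_\pm a_\pm .
\end{equation}
By \eqref{eq:scat}, $u_a$ satisfies \eqref{eq:nr} as $t\to\pm\infty$ if and only if $a_\pm\in Z_\pm$, that is, $Q_\pm a_\pm=0$. Hence
\begin{equation}\label{eq:equiv}
a\in\cP(R)\iff Q_+\Psi(a)=Q_-\Psi(a)=0\iff\Psi(a)\in P_L(R).
\end{equation}
By Lemma~\ref{lem:small}, $\Psi$ is $\mathscr C^1$ and $\|\Psi(a)-a\|\le\|f(u_a)\|_N=\|u_a\|_W^q$, so that
\begin{equation}\label{eq:gamma}
\gamma:=\limsup_{a\to0}\frac{\|\Psi(a)-a\|}{\|a\|^q}<\infty .
\end{equation}
In particular $\Psi(0)=0$ and $D\Psi(0)=\Id$. For small $\e$, the inverse function theorem provides a $\mathscr C^1$ inverse $\Phi$ of $\Psi$, from $B_\cH(0,\e)$ onto an open set $V\subset B_\cH(0,2\e)$, with $D\Phi(0)=\Id$.

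Now \eqref{eq:comp} gives \eqref{eq:proj}, and \eqref{eq:equiv} gives \eqref{eq:image}. Thus $\cP(R)\cap V$ is a submanifold with tangent space $D\Phi(0)P_L(R)=P_L(R)$ at $0$. The statement on the chart holds because $\pi_R\Phi(b)=b$ for $b\in P_L(R)\cap B_\cH(0,\e)$.

Finally $\|\Phi(b)\|/\|b\|\to1$ as $b\to0$. So, for any $C>\gamma$, \eqref{eq:gamma} with $a=\Phi(b)$ yields $\|b-\Phi(b)\|\le C\|b\|^q$ once $\e$ is small enough. By Proposition~\ref{prop:gamma} below, $C=1$ is allowed.
\end{proof}

\begin{remark}
Near $0$, $\Phi$ is the same map as in \cite{CL}. There, the solution with data $a=\Phi(b)$ is the sum of the free wave with data $b$ and of a non radiative function whose data are annihilated by $\pi_R$. This implies $\pi_Ra=\pi_Rb$ and $Q_\pm a_\pm=Q_\pm b$, that is, $\Psi(a)=b$.
\end{remark}

\appendix

\section{The constant in \texorpdfstring{\eqref{eq:est}}{the estimate}}\label{app}

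\begin{prop}\label{prop:gamma}
The constants in \eqref{eq:str} and \eqref{eq:gamma} satisfy $\gamma\le\kappa^q/\sqrt2<1$.
\end{prop}

We follow the usual proof of Strichartz estimates \cite{Str70,GV95} and keep track of the constants. We quote two classical theorems. The first is the sharp Hardy--Littlewood--Sobolev inequality of Lieb \cite{Lieb83} on the line: for $0<\lambda<1$,
\begin{equation}\label{eq:HLS}
\iint\frac{|g(t)g(s)|}{|t-s|^{\lambda}}\,dt\,ds\le\Lambda\|g\|_{L^{2/(2-\lambda)}(\R)}^2,\qquad\Lambda=\pi^{\lambda-1}B\Big(\frac{1-\lambda}{2},\frac12\Big),
\end{equation}
where $B$ is Euler's Beta function. The second is Stein's interpolation theorem \cite{Stein56}. Let $T_z$, $0\le\Re z\le\ell$, be operators such that, for all integrable simple functions $F$ and $G$, the function $z\mapsto\int(T_zF)G$ is bounded and continuous in the strip and holomorphic in its interior. If $\|T_z\|_{L^2\to L^2}\le M_0$ for $\Re z=0$ and $\|T_z\|_{L^1\to L^\infty}\le M_1$ for $\Re z=\ell$, then
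\[
\|T_{\theta\ell}\|_{L^p\to L^{p'}}\le M_0^{1-\theta}M_1^\theta,\qquad \frac1p=\frac{1+\theta}{2},\quad0<\theta<1.
\]

\begin{proof}[Proof of Proposition~\ref{prop:gamma}]
\emph{Step 1: the bound $\gamma\le\kappa^q/\sqrt2$.} For $a\in\cH$, \eqref{eq:supp} gives
\[
\|Q_\pm a\|^2=\langle Ua,UQ_\pm a\rangle\le\|Ua\|_{L^2(\pm s>0)}\|Q_\pm a\|.
\]
For $h\in L^2$, $|U(0,h)|$ is invariant under $(s,\omega)\mapsto(-s,-\omega)$. Since $S_L$ acts by translation in $s$, we deduce that, for $\pm t\ge0$,
\[
\|Q_\pm S_L(-t)(0,h)\|\le\|U(0,h)\|_{L^2(\pm s>|t|)}\le\|h\|_{L^2}/\sqrt2 .
\]
Thus $\|\Psi(a)-a\|\le\|u_a\|_W^q/\sqrt2$, and Lemma~\ref{lem:small} gives the claim.

\medskip

\emph{Step 2: reduction to a fixed time estimate.} Let $K_t=|D|^{-2}\cos(t|D|)$, and let $A$ be the norm of $K_1$ from $L^{(2q)'}$ to $L^{2q}$. By scaling, $K_t$ has norm $A|t|^{-2/q}$. For a test function $F$,
\[
\|L^*F\|^2=\iint\langle K_{t-s}F(s),F(t)\rangle_{L^2}\,ds\,dt .
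\]
So \eqref{eq:HLS} with $\lambda=2/q$ gives $\kappa^2\le A\Lambda$. For $\eta>0$,
\[
B(\eta,\tfrac12)\le\int_0^1t^{\eta-1}\,dt+\int_0^1\big((1-t)^{-1/2}-1\big)\frac{dt}{t}=\frac1\eta+2\ln2 .
\]
Hence $\Lambda\le\frac{10}{3}+2\ln 2<5$ if $d=3$, and $\Lambda\le\pi^{-1/7}(14+2\ln2)<13.1$ if $d=5$.

If $d=3$, the kernel of $K_1$ is $(4\pi|x|)^{-1}\mathbf 1_{|x|>1}$. By Young's inequality, $A$ is at most its $L^5$ norm, which is $(2\pi)^{1/5}/(4\pi)<1/8$. So $\kappa<1$, and this case is complete.

\medskip

\emph{Step 3: dimension $5$.} We apply Stein's theorem to
\[
T_z=(\tfrac92-z)^{-1}|D|^{-z}\cos|D|,\qquad0\le\Re z\le\tfrac72 .
\]
The boundedness and holomorphy follow from the Plancherel formula, as $|\xi|^{-7/2}$ is locally integrable in $\R^5$. Clearly we may take $M_0=2/9$.

Let $z=\frac72+iy$, $\mu=\frac12-iy$ and $r=|x|$. In polar coordinates, and after an integration by parts in $\sigma$, the kernel of $|D|^{-z}\cos|D|$ truncated to frequencies $|\xi|<M$ is
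\begin{align*}
k_M(x)&=\frac1{16\pi^3}\int_0^M\rho^{\mu}\cos\rho\int_{-1}^1(1-\sigma^2)\cos(\rho r\sigma)\,d\sigma\,d\rho\\
&=\frac1{8\pi^3r}\int_{-1}^1\sigma\int_0^M\rho^{\mu-1}\sin\big(\rho(1+r\sigma)\big)\,d\rho\,d\sigma .
\end{align*}
For fixed $y$, the integral $\int_0^M\rho^{\mu-1}\sin(\rho v)\,d\rho$ is $O(|v|^{-1/2})$ uniformly in $M$. As $M\to\infty$ it tends to $\beta\sgn(v)|v|^{-\mu}$, where $\beta=\Gamma(\mu)\sin(\pi\mu/2)$. Here $|\beta|=\sqrt{\pi/2}$, because $|\Gamma(\mu)|^2=\pi/\cosh(\pi y)$ and $|\sin(\pi\mu/2)|^2=\frac12\cosh(\pi y)$. In particular $k_M=O(1/r)$ uniformly in $M$. By dominated convergence, the kernel of $|D|^{-z}\cos|D|$ is $\beta I(r)/(16\pi^3)$, with
\[
I(r)=\frac2r\int_{-1}^1\sigma\sgn(1+r\sigma)\,|1+r\sigma|^{-\mu}\,d\sigma .
\]
For $r<1$, we integrate by parts and use that the resulting bound is an even convex function of $r$:
\[
|I(r)|\le|\mu|\int_{-1}^1\frac{1-\sigma^2}{(1+r\sigma)^{3/2}}\,d\sigma\le|\mu|\int_{-1}^1\frac{1-\sigma}{(1+\sigma)^{1/2}}\,d\sigma=\frac{8\sqrt2}{3}|\mu| .
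\]
For $r\ge1$, we treat $\sigma>0$ and $\sigma<0$ separately:
\[
|I(r)|\le1+\frac2{r^3}\int_0^r\frac{v\,dv}{|1-v|^{1/2}}\le1+\frac2{r^3}\Big(\frac43+2r\sqrt{r-1}\Big)\le\frac{13}{3}.
\]
For the last inequality, put $h=r-1$. Since $2\sqrt h\le\frac13+3h$, the bracket is at most $\frac53+\frac{10}3h+3h^2\le\frac53r^3$.

In both cases $|I(r)|\le\frac{13}3|1-iy|=\frac{13}{3}|\frac92-z|$. As $\frac{13}{3}\sqrt{\pi/2}/(16\pi^3)<0.011$, we may take $M_1=0.011$. For $\theta=4/7$ we have $p'=14/3=2q$ and $T_2=\frac25K_1$. Since $(2/9)^3(0.011)^4<25^{-7}$, we get
\[
A\le\tfrac52\,(2/9)^{3/7}(0.011)^{4/7}<\tfrac1{10}.
\]
Therefore $\kappa^2<1.31$ and $\kappa^{14}<1.31^7<8$, which means $\kappa^{7/3}<\sqrt2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM12} D. Baskin and R. Mazzeo, \emph{Some global aspects of linear wave equations}, arXiv:1210.8053.

\bibitem{CDKM22} C. Collot, T. Duyckaerts, C. Kenig and F. Merle, \emph{On classification of non-radiative solutions for various energy-critical wave equations}, arXiv:2211.16085.

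\bibitem{CL24} R. C\^ote and C. Laurent, \emph{Concentration close to the cone for linear waves}, Rev. Mat. Iberoam. 40 (2024); arXiv:2109.08434.

\bibitem{CL} R. C\^ote and C. Laurent, \emph{On the set of non radiative solutions for the energy critical wave equation}, arXiv:2406.14932.

\bibitem{DKM12} T. Duyckaerts, C. Kenig and F. Merle, \emph{Universality of the blow-up profile for small type II blow-up solutions of the energy-critical wave equation: the nonradial case}, J. Eur. Math. Soc. 14 (2012), 1389--1454.

\bibitem{DKM21} T. Duyckaerts, C. Kenig and F. Merle, \emph{Decay estimates for nonradiative solutions of the energy-critical focusing wave equation}, arXiv:1912.07655.

\bibitem{DKM23} T. Duyckaerts, C. Kenig and F. Merle, \emph{Soliton resolution for the radial critical wave equation in all odd space dimensions}, Acta Math. 230 (2023), 1--92.

\bibitem{F80} F. G. Friedlander, \emph{Radiation fields and hyperbolic scattering theory}, Math. Proc. Cambridge Philos. Soc. 88 (1980), 483--515.

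\bibitem{GV95} J. Ginibre and G. Velo, \emph{Generalized Strichartz inequalities for the wave equation}, J. Funct. Anal. 133 (1995), 50--68.

\bibitem{KLLS15} C. Kenig, A. Lawrie, B. Liu and W. Schlag, \emph{Channels of energy for the linear radial wave equation}, Adv. Math. 285 (2015), 877--936.

\bibitem{LP89} P. D. Lax and R. S. Phillips, \emph{Scattering Theory}, revised edition, Academic Press, 1989.

\bibitem{LSWW22} L. Li, R. Shen, C. Wang and L. Wei, \emph{Asymptotic behaviour of non-radiative solution to the wave equations}, arXiv:2201.02286.

\bibitem{Lieb83} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

\bibitem{LS95} H. Lindblad and C. D. Sogge, \emph{On existence and scattering with minimal regularity for semilinear wave equations}, J. Funct. Anal. 130 (1995), 357--426.

\bibitem{Stein56} E. M. Stein, \emph{Interpolation of linear operators}, Trans. Amer. Math. Soc. 83 (1956), 482--492.

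\bibitem{Str70} R. S. Strichartz, \emph{Convolutions with kernels having singularities on a sphere}, Trans. Amer. Math. Soc. 148 (1970), 461--471.

\end{thebibliography}

\end{document}
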